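# Preprocessing Disks of Arbitrary Radii for Instance-Optimal Convex Hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ unknown points lies in a known disk, and we may preprocess the disks in order to find the convex hull of the points quickly. Löffler and Raichel showed that disks of constant ply and a constant range of sizes have a hull supersequence of linear length, and that their hull can be reconstructed in $O(m)$ time, where $m$ is the number of unstable disks. We remove the restriction on the sizes and determine the dependence on the ply $\Delta$: length $O(\Delta n)$ and time $O(m\log 2\Delta)$ are achievable and optimal.

We then go below $m$. Let $r\le m$ be the smallest number of points whose locations certify the hull of the realization at hand. For any disks, we reconstruct the hull while reading only $O(r)$ points. This takes $O(r\log(2m/r))$ time for disks of constant ply and arbitrary radii, and $O(r\log(2\Delta m/r))$ time for unit disks of any ply. Both bounds are optimal. The best previous bound in terms of $r$ was $O(r\log^3 n)$ times the ply or the ratio of the radii.

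## 1 Introduction

**Preprocessing framework.** In the model of Held and Mitchell [14], a set $\mathcal R$ of $n$ regions is known in advance and may be preprocessed. Later we get access to a *realization* $P$, which has one point in each region, and must reconstruct some structure on $P$. Reading the point of a region is called *retrieving* the region. Our regions are disks. Their *ply* $\Delta$ is the largest number of disks with a common point.

**Convex hull.** Linear reconstruction time is known for disjoint regions [16]. For disks of ply $\Delta$, expected time $O(n\log 2\Delta)$ follows from the work of Buchin et al. [5] on Delaunay triangulations. Löffler and Raichel [17] proposed to preprocess the disks into a *supersequence*, which contains the hull of every realization as a subsequence. For radii in $[1,\rho]$ they obtain length $O(\rho^4\Delta^2n)$, and they ask for an extension to arbitrary disks.

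**Sublinear reconstruction.** If only the cyclic order of the hull vertices is wanted, many disks need not be retrieved. For constant $\rho$ and $\Delta$, the algorithm of [17] runs in time proportional to the number $m$ of *unstable* disks, which are those whose point can influence that order.

A particular realization may need far fewer retrievals, say $r$. Bruce et al. [4] achieve $O(r)$ retrievals with polynomial running time. De Berg et al. [10] achieve $O(r)$ retrievals in $O(kr\log^3n)$ time, for disjoint disks with radii in $[1,k]$ and for unit disks of ply $k$. For the simpler Pareto front of rectangles, $O(r\log n)$ time was obtained recently [11]. The running times of [10] and [17] are incomparable.

### 1.1 Contribution

We improve both results. All our algorithms are deterministic, and none of our bounds depends on the radii.

| Disks | Retrievals | Reconstruction time | Source |
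|---|---|---|---|
| constant ply and size range | $O(m)$ | $O(m)$ | [17] |
| disjoint, radii in $[1,\rho]$ | $O(r)$ | $O(\rho r\log^3 n)$ | [10] |
| unit, any ply | $O(r)$ | $O(\Delta r\log^3 n)$ | [10] |
| any | $O(m)$ | $O(m\log 2\Delta)$, optimal | Theorem 6 |
| any | $O(r)$ | $O(\Delta r\log(2\Delta m/r))$, optimal for constant ply | Theorem 7 |
| unit, any ply | $O(r)$ | $O(r\log(2\Delta m/r))$, optimal | Theorem 7 |

**Supersequences.** We cut the plane into fat convex cells that each meet few disks, using guard points as in [5, 9]. Within a narrow range of directions, every convex curve visits these cells in the same order. This gives a supersequence of the optimal length $O(\Delta n)$.

**Instance-optimal reconstruction.** We split the hull top-down at bridges, in the manner of Kirkpatrick and Seidel [15]. In large cells we retrieve disks in precomputed batches, which costs sublinear overhead and wastes few retrievals. In small cells we can afford logarithmic time per retrieval. Long stretches of the hull that need no retrievals are skipped, and the remaining retrievals are charged to witness triples as in [4].

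### 1.2 Limitations & Open Problem

For disks that have both unequal radii and large ply, our time bound in terms of $r$ is a factor $\Delta$ above the lower bound.

**Open Problem.** Can the hull of arbitrary disks be reconstructed with $O(r)$ retrievals in $O(r\log(2\Delta m/r))$ time?

Our reconstruction uses the cells, and not only the supersequence. Aghamolaei et al. [2] show that extracting the hull from a general supersequence with repetitions takes $\Omega(n\log n)$ time.

We work on a real RAM that can solve quadratic equations and has $\Theta(\log n)$-bit words for indices. The bound $\Delta$ on the ply is given. As in [17], we assume general position: no two disks are concentric, no line is tangent to three disks, no point lies on the boundary of its disk, and no three points are collinear. Thus we treat disks as open. Auxiliary lines and points are put in general position by symbolic perturbation.

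### 1.3 Organization

Section 2 classifies the disks and reduces their number to $O(m)$. Section 3 states the results. Sections 4 and 5 describe the two phases, and Section 6 proves the lower bounds.

## 2 Classification of the Disks

A *direction* is a unit vector, and arcs of directions run clockwise. For a disk $D$ with center $c$ and radius $\rho$, put
$$\mathrm{hi}_D(u)=c\cdot u+\rho,\qquad \mathrm{lo}_D(u)=c\cdot u-\rho .$$
A fixed point counts as a disk of radius zero. Two of these functions cross at most twice. Since $\mathrm{hi}_D-\mathrm{lo}_A$ extends to a convex, positively homogeneous function, we have:

$(*)$ If $\mathrm{hi}_D\le \mathrm{lo}_A$ at both ends of an arc shorter than $\pi$, then this holds on the whole arc.

A point $p$ *beats* $q$ at $u$ if $p\cdot u>q\cdot u$. Let $f(u)=\max_{p\in P}p\cdot u$. A disk $D$ *sticks out* at $u$ if $\mathrm{hi}_D(u)>f(u)$. We call a disk a *vertex* if its point is a vertex of the hull $\mathrm{CH}(P)$. The *hull sequence* is the clockwise cyclic sequence of these disks. We assume $n\ge5$.

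**Definition 1.** A disk is *stable* if changing only its point never changes the hull sequence. A set $B\subseteq\mathcal R$ is a *certificate* for $P$ if all realizations that agree with $P$ on $B$ have the same hull sequence. Let $m$ be the number of unstable disks and $r$ the size of a smallest certificate. In bounds, we read both as at least 1.

Every correct algorithm retrieves a certificate. Admitting degenerate realizations, as [10] does, can only increase $r$.

**Observation 2.**

(a) The unstable disks form a certificate, so $r\le m$.

(b) A disk that sticks out but is not a vertex belongs to every certificate.

(c) A stable disk that is a vertex in one realization is a vertex, with the same two neighbors, in all realizations.

*Proof.* For (a), move the points of the stable disks one at a time, after a small perturbation. For (b), move the point of the disk outside the hull.

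For (c), join two realizations by a path along which no points coincide and at most one triple is collinear at a time. The hull sequence changes only when a collinear triple lies on the hull boundary, and the change affects the status and neighbors of these three disks only. At that moment, moving any one of the three points slightly to either side gives two different hull sequences. So all three disks are unstable. ∎

**Definition 3.** Disks $A_1,\dots,A_g$ form a *ring* if they have *private directions* $w_1,\dots,w_g$, in clockwise order, with $\mathrm{lo}_{A_i}(w_i)\ge\mathrm{hi}_{A_j}(w_i)$ for all $j\ne i$ (strictly, if both are points). *Link* $i$ is the pair $A_iA_{i+1}$, and its *arc* is $[w_i,w_{i+1}]$. On this arc put $\lambda=\max(\mathrm{lo}_{A_i},\mathrm{lo}_{A_{i+1}})$. A disk $D$ *threatens* the link if $\mathrm{hi}_D>\lambda$ somewhere on its arc.

The points of a ring are always in convex position, in the given order. On the arc of link $i$, the extreme one belongs to $A_i$ or $A_{i+1}$. Since this holds in every realization,
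$$\mathrm{hi}_{A_k}\le\lambda\quad\text{on the arc of link }i,\text{ for all }k\notin\{i,i+1\}.\tag{1}$$
A subfamily of a ring is again a ring.

**Lemma 4.** In $O(n\log n)$ time we can partition $\mathcal R$ into a set $Z$ of disks that are never vertices, a ring $G$, and a set $X$ of $O(m)$ disks. For every realization, only $O(r)$ disks of $X$ are vertices.

*Proof.* Compute the envelope $L=\max_D\mathrm{lo}_D$, which has $O(n)$ arcs, and add the four axis directions as breakpoints. A disk *owns* the arcs on which it attains $L$, and it is *active* at $u$ if $\mathrm{hi}_D(u)>L(u)$. A disk is a vertex in some realization exactly if it is active somewhere. By $(*)$, a disk that is active on an arc is active at one of its ends.

Let $Z$ consist of the disks that are active at no breakpoint. Put $D$ into $G$ if it owns an arc such that

1. $D$ is active at no breakpoint other than the two ends of the arc, and
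2. the arc contains a direction $w$ at which the owners of the two adjacent arcs are inactive.

Let $X$ be the remaining disks. Another disk of $G$ that is active at $w$ would be active at an end of the arc, and so would own an adjacent arc. Hence $G$ is a ring, with the directions $w$ as private directions. If $|G|<3$, we move $G$ into $X$.

Listing the breakpoints at which a disk is active is a halfspace range reporting query in $\mathbb R^3$. Such queries take $O(\log n+k)$ time for $k$ answers, after $O(n\log n)$ preprocessing [6]. We only need the answers when $k\le2$, so the partition takes $O(n\log n)$ time.

Now let $B$ be a certificate for $P$, and replace the disks of $B$ by their points. A vertex $D\notin B$ is disjoint from the convex hull of all other regions, since otherwise it could be made a non-vertex. So some direction separates it from all of them. In that direction $D$ is always extreme and is the owner.

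Let $D^-,D,D^+$ be consecutive vertices, none of them in $B$, with separating directions $w^-,w,w^+$. On $[w,w^+]$, the extreme point belongs to $D$ or $D^+$, wherever we place these two points. So no other disk is an owner there. The function $\mathrm{lo}_D-\mathrm{lo}_{D^+}$ has at most two zeros, so ownership changes exactly once on $[w,w^+]$. The same holds on $[w^-,w]$.

Outside $(w^-,w^+)$, the point of $D$ is never extreme among the three points. There we have $\mathrm{hi}_D\le\max(\mathrm{lo}_{D^-},\mathrm{lo}_{D^+})\le L$. Thus $D$ satisfies conditions 1 and 2, unless $(w^-,w^+)$ contains an axis direction. It follows that $X$ contains at most $3|B|+O(1)$ vertices.

Finally, take $B$ to be the set of unstable disks. Every stable disk of $X$ is a vertex by Observation 2(c), so $|X|\le 4m+O(1)$. ∎

**Lemma 5 (Kernel).** In $O(n\log n)$ time we can compute a ring $G'$, consisting of $O(m)$ disks of $G$ and fixed *dummy* points, with the following properties. Let $P'$ be the realization of $X\cup G'$ induced by $P$.

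(a) The hull sequence of $P$ arises from that of $P'$ by replacing each dummy with a fixed range of $G$.

(b) There is a set $B^+\subseteq X\cup G'$ of $O(r)$ disks that contains every disk of $X$ sticking out of $\mathrm{CH}(P')$. Moreover, if a link of $G'$ is an edge of $\mathrm{CH}(P')$ and is threatened by $D\in X$, then $B^+$ contains $D$ or an end of the link.

*Proof.* Call link $i$ of $G$ *calm* if $A_i$ and $A_{i+1}$ are vertices and all their neighbors on the hull belong to $G$. Then one of these two disks is extreme in every direction of the link's arc.

Suppose $D\in X$ threatens a calm link at $u$. Move the point of $D$ close to its highest position in direction $u$, and the points of $A_i,A_{i+1}$ close to their lowest. The link is no longer calm. So every certificate contains one of the three disks. Also, by Observation 2(c), $A_i$ or $A_{i+1}$ is unstable.

Call a link *exposed* if a disk of $X$ threatens it or its arc contains an axis direction. If both ends of a threatened link are stable, they are vertices, and the link is not calm. One of them is then a neighbor of a vertex in $X$. Hence only $O(m)$ links are exposed. By $(*)$, we can find them by evaluating $\max_{D\in X}\mathrm{hi}_D$ in $O(1)$ directions per link.

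Consider a maximal run $A_a,\dots,A_b$ of at least two unexposed links. Replace its interior by the dummy $z$ that satisfies $z\cdot w_a=\mathrm{lo}_{A_a}(w_a)$ and $z\cdot w_b=\mathrm{lo}_{A_b}(w_b)$. By $(*)$, all disks of $X\cup G$ other than $A_a,A_b$ have $\mathrm{hi}(u)\le z\cdot u$ on $[w_a,w_b]$. In particular, $z$ beats the points of $A_a$ and $A_b$ at $w_{a+1}$. It is beaten by one of them at $w_a$ and at $w_b$, and therefore everywhere outside $(w_a,w_b)$.

So the result $G'$ is a ring, in which $z$ has private direction $w_{a+1}$, and no disk of $X$ threatens a link incident to $z$. On $[w_a,w_b]$, the extreme points of $P'$ are those of $A_a,z,A_b$, and the extreme points of $P$ are those of $A_a,\dots,A_b$. Outside these arcs, $P$ and $P'$ have the same extreme points. This proves (a).

For (b), take a smallest certificate, add the vertices in $X$ and their neighbors, and keep the disks that lie in $X\cup G'$. A disk of $X$ that sticks out of $\mathrm{CH}(P')$ also sticks out of $\mathrm{CH}(P)$, so Observation 2(b) applies to it. A threatened link that is a hull edge either is calm or has an end adjacent to a vertex in $X$. ∎

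## 3 The Preprocessing Framework: Definitions and Results

A *hull supersequence* of $\mathcal R$ is a sequence of its disks, with repetitions, that contains a rotation of every hull sequence as a subsequence. A sublinear algorithm cannot list all vertices. Ours output the hull sequence as a list of items, each of which is a single disk or a range of the precomputed array $G$.

**Theorem 6.** Let $\mathcal R$ be a set of $n$ disks of arbitrary radii and ply $\Delta$.

(a) A hull supersequence of length $O(\Delta n)$ can be computed in $O(n\log n+\Delta n)$ time.

(b) After $O(n\log n)$ preprocessing time, the hull of any realization can be reconstructed in $O(m\log 2\Delta)$ time.

**Theorem 7.** Let $\mathcal R$ be as above. After $O(n\log n+\Delta m\log^2m)$ preprocessing time, the hull of any realization can be reconstructed with $O(r)$ retrievals in $O(\Delta r\log(2\Delta m/r))$ time. For unit disks, the time is $O(r\log(2\Delta m/r))$.

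For constant ply, the time in Theorem 7 is both $O(m)$ and $O(r\log n)$.

**Theorem 8.**

(a) For all $\Delta\le n$, there are $n$ unit disks of ply at most $\Delta$ whose hull supersequences all have length $\Omega(\Delta n)$.

(b) For all $r,\Delta\le m$, there are $O(m)$ unit disks of ply at most $\Delta$ whose realizations with certificates of size $O(r)$ have $2^{\Omega(r\log(2\Delta m/r))}$ different hull sequences.

By (b), any algorithm whose tests on the input have a bounded number of outcomes needs $\Omega(r\log(2\Delta m/r))$ time in the worst case, however much preprocessing it uses. The case $r=m$ matches Theorem 6(b).

## 4 The Preprocessing Phase

### 4.1 Ordered Cells

We use the BAR tree of Duncan, Goodrich and Kobourov [12]. This is a binary space partition for $N$ points that can be built in $O(N\log N)$ time. Its cuts use a fixed finite set of directions. Each cell is convex, with diameter at most a constant $\alpha$ times its inradius. The number of points in a cell drops by a constant factor every $O(1)$ levels.

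Divide the directions into $O(1)$ closed *sectors*, each so short that the tree can be rotated to have no cut normal in the sector. We treat each sector separately, with its own tree, and concatenate the results. We draw the sector as pointing upward, so that the extreme point moves from left to right.

Consider $N$ disks of ply at most $\Delta\le N$. Give a disk of diameter $\delta$ a set of $O(1)$ *guards*, forming a grid of spacing $\delta/\alpha$ in the concentric square of side $3\delta$. A dummy is its own guard. Build the tree on the guards, with a root cell containing all disks, and stop at cells with at most $\Delta$ guards.

For a node $v$, let $C_v$ be its cell and $N_v$ the number of guards in $C_v$. The *own* disks of $v$ are those with a guard in $C_v$. The other disks that meet $C_v$ are *foreign*. Let $Y_v$ be the set of own and foreign disks.

**Lemma 9.** The tree and all sets $Y_v$ can be computed in $O(N\log N)$ time, and the following hold.

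(a) Each node has at most $16\Delta$ foreign disks.

(b) For $b\ge\Delta$, only $O(N/b)$ nodes have $N_v>b$.

(c) For any $q$ nodes with disjoint cells and any set $S$ of disks, $\sum_v|S\cap Y_v|=O(|S|+\Delta q)$.

(d) The children of each node can be ordered with the following effect. If $p$ lies in an earlier leaf than $p'$, and $(p'-p)\cdot u\ge0$, then $p'$ beats $p$ at all directions of the sector after $u$.

*Proof.* (a) Let $d$ be the diameter of $C_v$, and let a disk of diameter $\delta<d$ meet $C_v$ in a point $x$. Shrink $C_v$ towards $x$ by the factor $\delta/d$. The result lies within distance $\delta$ of $x$ and contains a ball of radius $\delta/\alpha$, so it contains a guard of the disk. Hence foreign disks have diameter at least $d$. Each of them contains a ball of diameter $d$ that meets $C_v$, and all these balls lie in one ball of radius $2d$. Comparing areas gives the bound.

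(b) Group the levels into stages of constant height, in each of which $N_v$ drops by a constant factor. Call a node heavy if $N_v>b$. A heavy node at the top of a stage either has two heavy descendants at the top of the next stage, or loses $\Omega(b)$ guards to descendants that are not heavy. Each case occurs $O(N/b)$ times.

(c) This follows from (a), since each disk has $O(1)$ guards.

(d) Let $u^\perp$ be $u$ turned clockwise by $90^\circ$. Orient the normal $\theta$ of each cut so that $\theta\cdot u^\perp>0$ throughout the sector, and put the child on the side of $\theta$ second. The cut separating $p$ from $p'$ gives $\theta\cdot(p'-p)>0$. At a zero of $(p'-p)\cdot u$, the vector $p'-p$ is therefore a positive multiple of $u^\perp$. So the derivative $(p'-p)\cdot u^\perp$ is positive there.

By (b) and (c), the sets $Y_v$ have total size $O(N)$ on each of the $O(\log N)$ levels. We compute them top-down. ∎

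### 4.2 Construction of a Supersequence

*Proof of Theorem 6(a).* Apply Lemma 9 to $\mathcal R$. There are $O(n/\Delta)$ leaves, each with $O(\Delta)$ disks. By (d), the extreme points of any realization visit the leaves in order. For each leaf $v$ in turn, write the list $Y_v$ a total of $|Y_v|$ times. This block contains every ordering of $Y_v$; such blocks are used for intervals in [18]. The total length is $O(n/\Delta)\cdot O(\Delta^2)$. ∎

### 4.3 Structures for Sublinear Reconstruction

From now on we work with the kernel $X\cup G'$, and we write $P$ for $P'$. Its size is $N=O(m)$, and we may assume $\Delta\le N$. Build the tree on the kernel. Put $X_v=X\cap Y_v$ and $G_v=G'\cap Y_v$. Each node stores the ring $G_v$ in order, together with three further structures.

**Clusters.** Map each disk to the point (center, radius) in $\mathbb R^3$. A condition $\mathrm{hi}_D(u)>y$ then describes a halfspace. We use Matoušek's partition theorem [19]: for $t\ge k^{\Omega(1)}$, any $k$ points in $\mathbb R^3$ can be split in $O(k\log k)$ time into classes of size between $t$ and $2t$, each enclosed in a simplex, so that every plane crosses $O((k/t)^{2/3})$ simplices.

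For an internal node $v$, apply this to $X_v$ with $t=\lceil N_v^{9/10}\rceil$; a set smaller than $2t$ is a single class. We get $O(N_v^{1/10})$ *clusters*. Those crossed by any one plane contain $O(N_v^{29/30})$ disks in total. Each cluster stores the upper envelope of its functions $\mathrm{hi}_D$.

**Ceilings.** We use the shallow cuttings of Chan and Tsakalidis [6]. Given $k$ planes in $\mathbb R^3$ and $t\le k$, the points that lie below at most $t$ planes can be covered by $O(k/t)$ interior-disjoint vertical prisms. Each prism is bounded from below by a triangle and is met by $O(t)$ planes. The prisms and their lists of planes, for all $t=2^i$, take $O(k\log k)$ time to compute.

Apply this to the affine functions $\mathrm{hi}_D(u)$, $u\in\mathbb R^2$, of the own disks of $v$ that lie in $X$, and restrict $u$ to the sector. For each level $i$, this divides the sector into arcs. Each arc has a list of $O(2^i)$ disks and a *ceiling* $\gamma_{v,i}(u)$, such that

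$(**)$ all unlisted disks have $\mathrm{hi}\le\gamma_{v,i}$, and at least $2^i$ disks have $\mathrm{hi}\ge\gamma_{v,i}$.

For level 0 we use the upper envelope itself, with empty lists. A final level lists all the disks and has ceiling $-\infty$.

Let $\mathcal D_v$ be the sorted list of all arc endpoints in the subtree of $v$. It has size $O(N_v\log N_v)$. As in fractional cascading [8], each of its intervals points to the intervals containing it in the children's lists. Likewise, each node links its lists of endpoints of levels $\ge i$ for consecutive $i$. After one binary search at $v$, we can then move down one node or up one level in $O(1)$ time.

**Threat lists.** Consider the links of $G_v$ whose arcs lie in the sector. Let $\Gamma$ be the set of points $x$ with $x\cdot u\le\lambda(u)$ for all $u$ in these arcs. By $(*)$, $\Gamma$ is an unbounded convex polygon with $O(1)$ edges per link. Assign each edge to a link whose arc contains its normal.

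If $D\in X_v$ meets $\Gamma$, *attach* it to the edges that it meets. Otherwise take a line that separates $D$ from $\Gamma$ and supports $\Gamma$, and attach $D$ to the at most two edges at a point of support. In both cases:

$({*}{*}{*})$ Every point of $D\setminus\Gamma$ lies beyond the line of an edge to which $D$ is attached.

The *threat list* has an entry $(i,D)$ whenever $D$ threatens link $i$ and is attached to an edge of link $i-1$, $i$ or $i+1$.

**Lemma 10.** For any $q$ disjoint ranges of links and any $S\subseteq X_v$, there are $O(|S|+\Delta q)$ pairs of a range and a disk of $S$ that has an entry in that range.

*Proof.* Disks that miss $\Gamma$ have $O(1)$ entries. Extend each range by one link on both sides. The extended ranges fall into $O(1)$ families of disjoint pieces of $\partial\Gamma$.

Each disk meets $O(\Delta)$ disks that are at least as large, by the area argument above. So $S$ splits into $O(\Delta)$ classes of disjoint disks. For one class and one family, the graph joining each disk to the pieces it meets is planar, since it can be drawn inside $\Gamma$. Sum the linear bounds on the numbers of edges. ∎

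In particular, the threat list has $O(\Delta|Y_v|)$ entries, and a plane sweep finds them in $O(\Delta|Y_v|\log|Y_v|)$ time. Sort the entries by link, and let each record the previous entry of the same disk. A balanced tree with subtree minima then lists the distinct disks of any range, in order of first appearance, in logarithmic time per disk. This is the usual method for colored range reporting [20].

Finally, each disk stores a point location structure for the leaves that it meets. Altogether, these structures take $O(\Delta N\log^2N)$ time to build.

## 5 The Reconstruction Phase

### 5.1 Standard Reconstruction

Order points by leaf, and from left to right within a leaf. By Lemma 9(d), the directions at which a point beats an earlier point form a final part of the sector. For points given in this order, a stack scan finds the chain of extreme points in linear time, as follows.

Each stacked point records the direction from which it is extreme. A new point pops the top of the stack as long as it beats the top at its recorded direction. It is then pushed if the stack is empty or it beats the top somewhere in the sector.

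*Proof of Theorem 6(b).* Preprocess by Lemmas 5 and 9. To reconstruct, retrieve the whole kernel and test, for each leaf $v$, which points of $Y_v$ lie in $C_v$. These are $O(N)$ tests in total. Sort the $O(\Delta)$ points of each leaf, scan, and apply Lemma 5(a). ∎

### 5.2 Sublinear Reconstruction: Splitting the Sector

Suppose that we know a number $\kappa$ with $|B^+|\le\kappa\le N$, and put $K=(2\Delta N/\kappa)^{30}$. A node is *big* if $N_v>K$. The highest nodes that are not big are *base nodes*. Lemma 9 gives
$$\sum_{v\text{ big}}N_v^{29/30}=O(\kappa),\qquad \sum_{v\text{ base}}\bigl(1+|B^+\cap Y_v|\bigr)=O(\kappa).\tag{2}$$

**Lemma 11.** With $O(\kappa)$ retrievals and in $O(\kappa\log K)$ time, we can divide the sector into arcs $J_v$, for some of the base nodes $v$, such that the extreme points for directions inside $J_v$ lie in $C_v$.

*Proof.* We proceed top-down, giving the whole sector to the root. At a big node $v$, choose coordinates in which the cut is the line $x=\mu$, and write directions as $(t,1)$. Then $f$ and all $\mathrm{hi}_D$ are convex in $t$. Let $\tau_v$ be the minimizer of $f(t)-\mu t$ over $J_v$; it is unique by general position. We split $J_v$ at $\tau_v$ and recurse into the children whose arcs have positive length.

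We keep some retrieved points in a *store* of convex chains. On reaching $v$, we will know $f$ at both ends of $J_v$. Moreover, if a disk of $X_v$ sticks out at an end of $J_v$, and its point lies in $C_v$ and is extreme in the sector, then that point will be in the store.

*Finding $\tau_v$.* Skip every cluster whose simplex lies in the halfspace of disks sticking out at the first end of $J_v$, or in the corresponding halfspace for the second end. Call the other clusters *closed*. Let $\Phi$ be the maximum of the functions of the stored points, the points of $G_v$, and the envelopes of the closed clusters. Then $\Phi\ge f$ on $J_v$.

In each round we minimize $\Phi(t)-\mu t$ over $J_v$. The minimum is determined by at most two points or clusters. If these are all points, the minimizer is $\tau_v$, and we stop. Otherwise we *open* the clusters among them: we retrieve their disks and store the points that lie in $C_v$.

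When we stop, no disk of a closed cluster sticks out at $\tau_v$, so the invariant holds for the children. At the root we establish it by running the same loop for each end of the sector, skipping nothing.

*Number of opened disks.* Consider a round whose minimum exceeds the final one. One of its two determining objects exceeds $f$ at $\tau_v$, so it is a cluster with a disk that sticks out at $\tau_v$. Any other non-final round has minimizer $\tau_v$ and opens a cluster with a disk tangent to the supporting line there. This happens at most twice.

Call a disk of $X_v$ *fresh* at $v$ if it sticks out at $\tau_v$ but at neither end of $J_v$. Let $\varphi_v$ be the number of such disks. An unskipped cluster with a disk sticking out at $\tau_v$ either is crossed by one of three planes or consists of fresh disks. So $O(\varphi_v+N_v^{29/30})$ disks are opened at $v$.

We claim that $\sum_v\varphi_v=O(\kappa)$. Let $D$ be fresh at two nodes, with directions $\tau<\tau'$, and let $p,p'\in D$ be points outside the supporting lines at $\tau,\tau'$. The arcs of the two nodes are nested or have disjoint interiors. So one of them has an end $\tau''$ strictly between $\tau$ and $\tau'$, and $D$ does not stick out at $\tau''$.

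The direction $\tau''$ is the normal of a hull edge $ab$ that crosses the cut of a big node. The point $p$ beats $a$ at $\tau$ but not at $\tau''$. By Lemma 9(d), its leaf is not later than that of $a$. Symmetrically, the leaf of $p'$ is not earlier than that of $b$. Hence $p$ and $p'$ lie in different base cells. So $D\in B^+$ is fresh at most once for each base cell it meets, and (2) proves the claim.

*The store.* We locate each retrieved point once, among the leaves met by its disk. There are $O(\kappa)$ such disks and $O(N)$ incidences between disks and leaves. By concavity, this takes $O(\kappa\log(2N/\kappa))$ time.

While $N_v>\log^{10}n$, we turn each opened cluster into a separate chain. We do so by radix sorting on the leaf index, sorting within leaves, and scanning. When $v$ is finished, we merge its chains into one in the same way and hand it down. This costs $O(\log2\Delta)$ per point and $O(\sqrt{N_v})$ per sort. The store then has $O(N_v^{1/10}+\log n)=O(N_v^{1/10})$ chains.

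At a highest big node with $N_v\le\log^{10}n$, we empty the store and start again as at the root. This opens $O(|B^+\cap Y_v|+N_v^{29/30})$ further disks, which is $O(\kappa)$ over all such nodes by Lemma 9(c).

Below such a node we keep a single chain, with a search tree for each leaf. The nonempty leaves form a subset of a universe of size $O(\log^{10}n)$. A trie of bit vectors of constant depth, with table lookup, supports updates and predecessor queries on this set in $O(1)$ time. So we can insert a point, and delete the neighbors it makes redundant, in $O(\log 2\Delta)$ amortized time. Each descendant uses only the part of the chain in its own leaves.

*Cost of a round.* In both cases, $\Phi$ is the maximum of $q=O(N_v^{1/10})$ convex functions. Each is a sorted list of simple pieces that can be searched in $\ell=O(N_v^{1/10})$ steps. The ring $G_v$ is one such list, and its points are retrieved when they are accessed.

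We binary search each list for the piece containing the minimizer, deciding each step from the one-sided derivatives of $\Phi$. We then solve the problem for the $q$ remaining pieces by brute force. This takes $O(q^2\ell^2+q^3)$ time. There are $O(N_v^{1/10})$ rounds, so all rounds at $v$ use $O(\sqrt{N_v})$ time and ring retrievals. Summing with (2) proves the lemma. ∎

### 5.3 Sublinear Reconstruction: Inside a Base Node

Fix a base node $v$. Write $J=J_v$ and $\beta=1+|B^+\cap Y_v|$. On $J$, the function $f$ is determined by the points of $Y_v$. We start afresh, regarding all disks as unretrieved. If $|G_v|<3$, we retrieve $G_v$ at once.

Let $H$ be the convex hull of the retrieved points of $X_v$ and *all* points of $G_v$, retrieved or not. Let $F\le f$ be its support function. We keep the part of $H$ that is extreme for $J$ in a search tree, storing each range of consecutive ring points as one item. Two ring retrievals suffice to evaluate $F$ in any direction.

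**Lemma 12.** A point $p$ can be inserted into $H$ in $O(\log K)$ amortized time with $O(1)$ ring retrievals, so that both ends of every edge incident to a point of $X_v$ are known.

*Proof.* The directions of $J$ at which $p$ beats all ring points form an arc $I$. It suffices to find $I$ and the extreme ring points at its ends. The update is then the usual one.

Consider the ring disks whose private directions lie in $J$. Their points are in left-to-right order in every realization, so their $x$-ranges are disjoint. We locate $p$ among them by binary search.

Call $i$ *covered* if $p\cdot w_i>\mathrm{lo}_{A_i}(w_i)$. If $i$ is not covered, then $w_i\notin I$. Suppose $i$ is covered and both $A_{i-1}$ and $A_i$ lie to the right of $p$. Then $p$ beats every point of $A_{i-1}$ at $w_i$, and hence also at the earlier direction $w_{i-1}$. So $i-1$ is covered and $w_{i-1}\in I$.

Thus the covered indices to the right of $p$ form a prefix, and all but the last have their private directions in $I$. The left side is symmetric. Two binary searches, without retrievals, therefore decide whether $w_i\in I$ for all but $O(1)$ indices.

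If $I$ is nonempty but contains no $w_i$, it contains an end of $J$ or the normal of the ring edge vertically below $p$. In all cases, the ends of $I$ are confined to $O(1)$ known links, and we retrieve their disks. ∎

To *probe* a direction $u\in J$ is to retrieve and insert disks until $F(u)=f(u)$ and the extreme points at $u$ are known.

**Lemma 13.** Any sequence of $k$ probes that starts with the two ends of $J$ can be carried out in $O(\Delta(k+\beta)\log K)$ time. It retrieves $O(\beta)$ disks of $X_v$ and $O(k+\beta)$ ring disks.

*Proof.* The directions probed so far divide $J$ into *pockets*. By Lemma 9(d), the extreme points for a pocket lie in the range of leaves between the extreme points at its two ends. (At each end, we take the extreme point that faces the pocket.) Cover the leaves strictly inside this range by $O(\log K)$ maximal subtrees, and call their roots the *scope* of the pocket.

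The *explicit* disks of the pocket are the disks of $X$ that belong to the two end leaves or are foreign to a scope node. There are $O(\Delta\log K)$ of them. Pockets with disjoint interiors have scopes with disjoint cells. For the first two probes, the scope is $\{v\}$.

A pocket is *frozen* if its interior contains no direction of $\mathcal D_v$. When a probe falls into a pocket that is not frozen, we split the pocket there. We then also probe and split each of the two parts at its median direction of $\mathcal D_v$, if it has one. Frozen pockets are never split. So we perform $O(k)$ probes in all, and the pockets form a hierarchy of depth $O(\log K)$.

Every probe starts by retrieving the two ring disks of the link whose arc contains $u$. It suffices to continue until all unretrieved explicit disks, and all unretrieved own disks of scope nodes, have $\mathrm{hi}(u)\le F(u)$.

*Pockets that are not frozen.* For each scope node $z$, consider the nonincreasing sequence that has $2^i$ copies of $\min_{j\le i}\gamma_{z,j}(u)$ for $i=0,1,\dots$. Start with $t=\Delta\lceil\log K\rceil$, and select the $t$ largest entries of all these sequences. This takes $O(t)$ time, since the $t$ largest elements of a binary heap can be selected in $O(t)$ time [13]. Let $y$ be the smallest selected entry. If there are fewer than $t$ finite entries, select them all and put $y=-\infty$.

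For each $z$, read its lists up to the first level with no selected entry. This reads $O(t)$ disks. By $(**)$, every unread own disk has $\mathrm{hi}(u)\le y$. If $y$ is finite, at least $t/2$ pairs of a scope node and an own disk have $\mathrm{hi}(u)\ge y$.

Build a heap on the unretrieved disks that are explicit or were read. Retrieve its highest disk as long as that disk has $\mathrm{hi}(u)\ge y$ and $\mathrm{hi}(u)>F(u)$. Each such disk is the highest remaining candidate, so it sticks out. If now $F(u)\ge y$, we are done. Otherwise $f(u)<y$, so at least $t/2$ pairs stick out at $u$, and we repeat with $t$ doubled.

The probe costs $O(\Delta\log K+\sigma)$, plus $O(\log K)$ per retrieval, where $\sigma$ is the number of pairs that stick out at $u$. Each pocket is probed at most three times. Each disk is own to $O(1)$ disjoint cells. So the values $\sigma$ sum to $O(\beta)$ at each depth of the hierarchy, and to $O(\beta\log K)$ overall.

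*Frozen pockets.* Here each scope node $z$ has a single list and a single ceiling per level, valid for the whole pocket. It keeps a current level, initially 0, from one probe to the next.

A probe repeatedly takes the highest among the current ceilings and the unretrieved explicit disks, as long as this exceeds $F(u)$. If it is an explicit disk, it sticks out, and we retrieve it. If it is the ceiling $\gamma_{z,i}$, then $f(u)<\gamma_{z,i}(u)$, so at least $2^i$ own disks of $z$ stick out. We raise the level of $z$ and retrieve the next list, which has $O(2^i)$ disks.

The number of disks retrieved from the lists of $z$ is therefore proportional to the number of its own disks that stick out. The scopes of frozen pockets are disjoint, so this is $O(\beta)$ in total. The time is $O(\Delta\log K)$ per probe and $O(\log K)$ per disk. ∎

**Lemma 14.** The extreme points for $J$ can be determined with $O(\beta)$ retrievals in $O(\Delta\beta\log K)$ time.

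*Proof.* Probe both ends of $J$. Call an edge of $H$ *regular* if it is a link of $G_v$ whose arc lies in $J$, and *special* otherwise. Both ends of a special edge are known. While some edge with its normal in $J$ is unchecked, do the following.

1. If it is special, probe its normal. If the edge survives, mark it as checked.
2. If it is regular, take a maximal range of unchecked regular edges. List the distinct disks that have entries in this range of the threat list, stopping at the first entry $(i,D)$ with $D$ unretrieved. Mark the links before link $i$ as checked, or the whole range if there is no such entry. If there is one, an *event* occurs: retrieve both ends of link $i$, probe the normal of their edge, and retrieve $D$. Mark the link as checked if it survives.

*Correctness.* Suppose that, at the end, the point $p$ of an unretrieved disk $D\in X_v$ beats $H$ somewhere in $J$. It does so on an arc $I$ that contains no probed direction. So $I$ lies in the interior of $J$ and contains at least one edge normal of $H$. All edges with normals in $I$ are links that were checked without a probe. Let them be the links from $A_a$ to $A_b$. Since $p$ beats both ends of each of these links at its normal, $D$ threatens them all, and $p\notin\Gamma$.

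By $({*}{*}{*})$, $D$ is attached to an edge of some link $j$, whose normal $u$ satisfies $p\cdot u>\lambda(u)$. Suppose $j<a-1$. Then (1) shows that $p$ beats the point of $A_a$ at $u$, and $u$ precedes $I$. This is impossible, because the point of $A_a$ beats $p$ at all directions of the sector before $I$. So $j\ge a-1$, and symmetrically $j\le b$.

Hence one of the links from $A_a$ to $A_b$ has an entry for $D$, and step 2 would not have passed it. This contradiction shows that $F=f$ on $J$.

*Cost.* In an event whose link does not survive, the probe discovers a new vertex in $X_v$. If the link survives, it is a hull edge and hence a link of $G'$. By Lemma 5(b), $D$ or an end of the link then lies in $B^+$. No disk $D$ and no link occurs in two events, so there are $O(\beta)$ events.

By Lemma 13, $O(\beta)$ disks of $X_v$ are retrieved in total. Each insertion creates $O(1)$ special edges and ranges, so there are $O(\beta)$ probes and listings. The ranges of links passed by the listings are disjoint. By Lemma 10, the listings report $O(\Delta\beta)$ disks, at a cost of $O(\log K)$ each. ∎

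### 5.4 Unit Disks

**Lemma 15.** For unit disks, the time in Lemma 14 can be reduced to $O(\beta\log K)$.

*Proof.* The factor $\Delta$ arises in the listings and in the probes.

For the listings, we show that a disk $D\in X_v$ has $O(1)$ entries. Suppose $D$ threatens link $i$, and both $A_{i-1}$ and $A_i$ lie to the right of $D$, with private directions in the sector. Some $p\in D$ has $p\cdot u>\mathrm{lo}_{A_i}(u)$ at a direction $u$ of the link's arc. Since $A_i$ is to the right of $p$, this also holds at $w_i$. As in Lemma 12, we get $\mathrm{hi}_D(w_{i-1})>\mathrm{hi}_{A_{i-1}}(w_{i-1})$.

This is impossible if $A_{i-1}$ is a dummy. It is also impossible if $A_{i-1}$ is a unit disk, because then $\mathrm{lo}_D(w_{i-1})>\mathrm{lo}_{A_{i-1}}(w_{i-1})=L(w_{i-1})$. The left side is symmetric. Finally, only $O(1)$ members of the ring overlap $D$ in $x$, since their $x$-ranges are disjoint and any two dummies have a unit disk of $G'$ between them. So $D$ threatens $O(1)$ links of the list.

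For the probes, we dispense with pockets. A probe repeatedly finds the highest remaining center of $X_v$ in direction $u$, and retrieves and deletes it as long as its disk exceeds $F(u)$. Every such disk sticks out.

To find that center, precompute the convex layers of the centers [7]. If the extreme vertex of a layer has been deleted, then the highest remaining vertex of the layer is adjacent to a deleted one. If it has not been deleted, it is higher than all deeper layers. So the answer is either a neighbor of a deleted vertex, or the extreme vertex of the first layer whose extreme vertex remains.

We keep the neighbors in the dynamic convex hull of Brodal and Jacob [3]. The layers that have lost a vertex form a prefix. For these layers and the next one, we keep the maximal arcs of directions in which the extreme vertex remains. These arcs are stored in the stabbing structure of Agarwal et al. [1], which returns the smallest layer number among the arcs containing $u$.

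Both structures start empty and support queries and updates in $O(\log K)$ amortized time. Each deletion causes $O(1)$ updates. ∎

### 5.5 Combining the Pieces

*Proof of Theorem 7.* The preprocessing time was bounded in Lemma 5 and Section 4. Suppose $\kappa\ge|B^+|$. By (2), Lemmas 11 and 14 find the hull sequence of the kernel with $O(\kappa)$ retrievals in $O(\Delta\kappa\log(2\Delta N/\kappa))$ time. For unit disks, Lemma 15 removes the factor $\Delta$. A range of links of $G_v$ that lies on the hull is a range of $G'$, and Lemma 5(a) turns it into a range of $G$.

Correctness does not depend on $\kappa$. We try $\kappa=1,2,4,\dots$, capped at $N$, and abort a run as soon as it exceeds its bound on time or on retrievals. After each run we undo its changes to the preprocessed structures. A run with $\kappa=O(r)$ succeeds, and the costs of the earlier runs are dominated by the bounds for that run. ∎

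## 6 Lower Bounds

*Proof of Theorem 8.* A *bundle* is a set of nearly coincident unit disks. Center several bundles far apart on a large circle. We can place all points on that circle, in any order within each bundle.

(a) Use $\lfloor n/\Delta\rfloor$ bundles of $\Delta$ disks, and place any remaining disks far apart inside the circle. A supersequence, written twice and restricted to one bundle, contains all orderings of $\Delta$ symbols. Such a word has length at least $\Delta(\Delta+1)/2$. Indeed, the symbol that first appears last does so at position at least $\Delta$, and the rest of the word contains all orderings of the other symbols. Summing over the bundles gives $\Omega(\Delta n)$.

(b) Put $d=\min(\Delta,r)$. Since $\Delta\le m$, we have $\log(2\Delta m/r)\le2\log(2m/r)+\log d$. So it suffices to obtain each of the two terms separately. For $d\ge3$, taking $\lceil r/d\rceil$ bundles of $d$ disks gives $O(r)$ disks with $2^{\Omega(r\log d)}$ hull sequences.

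For the other term, let $k=\lceil2m/r\rceil$. A gadget has two *anchor* disks centered at $(0,0)$ and $(3k+3,0)$, and $k$ disks centered at $(3j,-1-\varepsilon j^2)$ for $j=1,\dots,k$. These unit disks are disjoint.

The $k$ middle centers lie on a concave curve. So for each $j$, some nearly horizontal line cuts a small cap off the $j$-th middle disk and passes above the other middle disks. For small $\varepsilon$, this line passes close to both anchor centers. Put the anchor points on the line near these centers, and put the point of disk $j$ in the cap.

Place one gadget in the middle of each side of a huge regular polygon with $q=\max(r,3)$ sides, and make these choices independently. The anchors and the chosen disks are the vertices of the hull, and all other disks lie inside it. So these $3q$ disks form a certificate. There are $O(m)$ disks and $k^q$ different hull sequences. A small perturbation gives general position. ∎

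## 7 Conclusion & Future Work

The radii of the disks play no role in the complexity of hull reconstruction at constant ply: $\Theta(r)$ retrievals and $\Theta(r\log(2m/r))$ time are necessary and sufficient in the worst case. The dependence on the ply is settled for the length of supersequences, for the time in terms of $m$, and for unit disks.

For unequal radii, the factor $\Delta$ remains in two places, namely the probes of Lemma 13 and the listings of Lemma 14. Removing it would solve the open problem of Section 1.2. It would also be interesting to reduce the preprocessing time of Theorem 7 to $O(n\log n)$.
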